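\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FG}{\mathcal{G}}
\newcommand{\G}{\Gamma}
\newcommand{\OFG}{\mathcal{O}_\F\Gamma}
\newcommand{\ul}{\underline}
\newcommand{\cld}{\mathsf{cd}}
\newcommand{\gld}{\mathsf{gd}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Equivariant dimensions by counting]{A counting proof of the equivariant Stallings--Swan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a group on which a finite group $G$ acts by automorphisms. Grant, Meir and Patchkoria proved versions of the Eilenberg--Ganea and Stallings--Swan theorems in this setting. Their hardest step is to show that a finite group has cohomological dimension at least two relative to every family of proper subgroups. We prove this by a short rank count in a permutation module, with no reduction to simple groups, no appeal to Frobenius' theorem and no theory of posets. We also give shorter derivations of both equivariant theorems.
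\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this note is to simplify the proofs of the theorems of Grant, Meir and Patchkoria \cite{GMP}, which carry results of Eilenberg and Ganea \cite{EG}, Stallings \cite{Sta} and Swan \cite{Swa} over to groups with operators.

The classical results compare the cohomological dimension $\cld(\pi)$ of a discrete group $\pi$ with the Lusternik--Schnirelmann category $\cat(\pi)$ and the least dimension $\gld(\pi)$ of a $K(\pi,1)$ complex. The first two numbers are always equal. The third can differ from them only if $\cld(\pi)=2$ and $\gld(\pi)=3$, and the value one characterises the non-trivial free groups.

The equivariant invariants are defined using families. A \emph{family} $\F$ of subgroups of a discrete group $\G$ is a non-empty set of subgroups which contains all conjugates and all subgroups of its members. A \emph{model for $E_\F(\G)$} is a $\G$-CW complex with isotropy in $\F$ in which each member of $\F$ has contractible fixed set. The least dimension of a model is written $\gld_\F(\G)$. Its algebraic counterpart $\cld_\F(\G)$ is the projective dimension of the constant module $\ul\Z$ over the orbit category $\OFG$ (see Section \ref{sec:prelim}).

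Now let a finite group $G$ act on $\pi$ by automorphisms; we call $\pi$ a \emph{$G$-group}. Write $\FG$ for the smallest family of subgroups of $\pi\rtimes G$ containing $G$. For a $G$-space $B$, let $\cat_G(B)$ be the least $k$ such that $B$ is a union of $k+1$ invariant open sets, each of which can be equivariantly deformed within $B$ into one orbit.

\begin{defn}[\cite{GMP}]
The \emph{equivariant cohomological dimension}, \emph{geometric dimension} and \emph{category} of the $G$-group $\pi$ are
\begin{gather*}
\cld_G(\pi)=\cld_\FG(\pi\rtimes G),\qquad \gld_G(\pi)=\gld_\FG(\pi\rtimes G),\\
\cat_G(\pi)=\cat_G\big(E_\FG(\pi\rtimes G)/\pi\big).
\end{gather*}
\end{defn}

The three main results of \cite{GMP}, numbered 1.4, 1.5 and 1.6 there, are the following. We prove each of them in full.

\begin{thm}[Equivariant Eilenberg--Ganea Theorem]\label{EqEG}
For every finite group $G$ and every $G$-group $\pi$,
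\[
\cld_G(\pi)\le\cat_G(\pi)\le\gld_G(\pi)\le\sup\{3,\cld_G(\pi)\},
\]
and $\cld_G(\pi)=2$ implies $\cat_G(\pi)=2$.
\end{thm}

\begin{thm}[Equivariant Stallings--Swan Theorem]\label{EqSS}
For every finite group $G$ and every $G$-group $\pi$, these four conditions are equivalent:
\begin{enumerate}
\item $\gld_G(\pi)=1$;
\item $\cat_G(\pi)=1$;
\item $\cld_G(\pi)=1$;
\item $\pi$ is free on a non-empty basis which is permuted by $G$.
\end{enumerate}
\end{thm}

\begin{thm}\label{mainalg}
If $\F$ is a family of proper subgroups of a finite group $\G$, then $\cld_\F(\G)\ge2$.
\end{thm}

Theorem \ref{mainalg} holds most of the difficulty. It enters the proof of Theorem \ref{EqSS} through the next statement, also observed in \cite{GMP}.

\begin{cor}\label{cor:finite}
Let $\F$ be a family of subgroups of an arbitrary group $\G$. If $\cld_\F(\G)\le1$, then every finite subgroup of $\G$ belongs to $\F$.
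\end{cor}

\begin{proof}
Let $H\le\G$ be finite, and let $H\cap\F$ be the family of members of $\F$ contained in $H$. Lemma \ref{lem:restrict}(a) gives $\cld_{H\cap\F}(H)\le1$, so $H\in\F$ by Theorem \ref{mainalg}.
\end{proof}

This is predicted by the conjecture that $\cld_\F(\G)\le1$ always implies $\gld_\F(\G)\le1$, other cases of which are due to Dunwoody \cite{Dunwoody}, Degrijse \cite{Deg} and Petrosyan and Prytu\l a \cite{PP}. Further applications of Theorems \ref{EqSS} and \ref{mainalg} appear in \cite{GLMP}.

The only earlier proof of Theorem \ref{mainalg} that we know is the one in \cite[Section 5]{GMP}. It reduces to the family of all proper subgroups, then to simple groups, and then to the poset of subgroups. Frobenius' theorem on normal complements is used to construct a cycle of subgroups, and this cycle is shown to survive Cheng's reduction procedure \cite{Cheng}, which recognises posets of cohomological dimension one.

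The proof given here treats all $\G$ and $\F$ at once. We keep from \cite{GMP} the idea of looking at a maximal intersection of maximal subgroups, but we also keep the group action, which is forgotten on passing to the poset. If $\cld_\F(\G)\le1$, a trace and the orbit-counting formula then produce a sublattice of a permutation module whose rank is too large. No other result on finite groups is needed.

The savings in the other two theorems are more modest. For Theorem \ref{EqEG} we follow the strategy of \cite{GMP}, but replace equivariant sectional category by a covering space argument. For Theorem \ref{EqSS} we construct an invariant fundamental domain in a tree, which removes the use of non-abelian cohomology and of the spanning tree criterion of Kano and Sakamoto \cite{KS}. Like \cite{GMP}, we quote the upper bound on $\gld_\F$ from L\"uck and Meintrup \cite{LM}, and we use Dunwoody's extension \cite{Dunwoody} of the classical Stallings--Swan theorem. Neither is used for Theorem \ref{mainalg}.

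Section \ref{sec:prelim} collects the facts on Bredon cohomology that we need. Theorems \ref{EqEG} and \ref{EqSS} are the subjects of Sections \ref{sec:EG} and \ref{sec:SS}. The proof of Theorem \ref{mainalg} is in Section \ref{sec:alg}, which can be read directly after Lemma \ref{lem:split}.

\section{Preliminaries on Bredon cohomology}\label{sec:prelim}

Let $\F$ be a family of subgroups of a discrete group $\G$. Everything in this section is standard; see \cite[Section 9]{Lueck} for the algebraic background.

The \emph{orbit category} $\OFG$ consists of the $\G$-sets $\G/H$ with $H\in\F$ and the $\G$-maps between them. A \emph{module} over it is a contravariant functor to abelian groups, and exactness is tested objectwise. A $\G$-set $X$ determines a module $\ul\Z[X]$ with value $\Z[X^H]$ at $\G/H$. The one-point set gives the constant module $\ul\Z$. The \emph{free} modules are the $\ul\Z[X]$ for which all stabilisers of $X$ lie in $\F$, and the projective modules are their direct summands.

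We write $\cld_\Q(\G)$ for the projective dimension of the trivial $\Q\G$-module $\Q$.

\begin{lem}\label{lem:restrict}
\leavevmode
\begin{enumerate}[(a)]
\item For every $H\le\G$ we have $\cld_{H\cap\F}(H)\le\cld_\F(\G)$.
\item If all members of $\F$ are finite, then $\cld_\Q(\G)\le\cld_\F(\G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction along the functor $H/L\mapsto\G/L$ is exact, and takes $\ul\Z[X]$ to the module determined by the underlying $H$-set of $X$. So it takes a projective resolution of $\ul\Z$ to another one, which proves (a). For (b), use the exact functor $M\mapsto\Q\otimes M(\G/1)$. It takes $\ul\Z[X]$ to $\Q[X]$, which is projective over $\Q\G$ when $X$ has finite stabilisers.
\end{proof}

For a set $X$, let $I(X)\subseteq\Z[X]$ be the subgroup of elements whose coefficients sum to zero. It is spanned by the differences $y-x$ with $x,y\in X$, and has rank $|X|-1$ when $X$ is finite and non-empty.

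\begin{lem}\label{lem:split}
Suppose that $\cld_\F(\G)\le1$. Let $X$ be a $\G$-set with stabilisers in $\F$, in which every member of $\F$ fixes a point. Put
\[
Y=\{(x,y)\in X\times X\mid x\ne y\},\qquad \partial\colon\Z[Y]\to I(X),\quad \partial(x,y)=y-x.
\]
Then there is a $\Z\G$-homomorphism $s\colon I(X)\to\Z[Y]$ such that $\partial s=\id$ and $s\big(I(X^H)\big)\subseteq\Z[Y^H]$ for all $H\in\F$.
\end{lem}

\begin{proof}
The augmentation $\ul\Z[X]\to\ul\Z$ is an epimorphism from a free module. Since $\cld_\F(\G)\le1$, its kernel $\ul I\colon\G/H\mapsto I(X^H)$ is projective. Hence the epimorphism $\ul\Z[Y]\to\ul I$ defined by $\partial$ has a section. Let $s$ be the component of this section at $\G/1$. Naturality for the automorphisms of $\G/1$ says that $s$ is $\G$-equivariant. Naturality for the projection $\G/1\to\G/H$ says that the component $I(X^H)\to\Z[Y^H]$ is a restriction of $s$.
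\end{proof}

In Section \ref{sec:EG} we use three general facts about a model $E$ for $E_\F(\G)$.
\begin{enumerate}
\item[(E1)] Every $\G$-CW complex with isotropy in $\F$ admits a $\G$-map to $E$, and any two such maps are $\G$-homotopic. Moreover $\cld_\F(\G)\le k$ if and only if the Bredon cohomology $H^n_\F(E;M)$ vanishes for all $n>k$ and all modules $M$. See \cite{Lueck,LM}.
\item[(E2)] One has $\gld_\F(\G)\le\sup\{3,\cld_\F(\G)\}$ \cite[Theorem 0.1]{LM}.
\item[(E3)] Let $J$ be a $\G$-space such that $J^H$ is non-empty and $(k-1)$-connected for every $H\in\F$. Then a $\G$-map $E\to J$ exists if $\dim E\le k$, and also if $k\ge2$ and $\cld_\F(\G)\le k$.
\end{enumerate}
The last of these is equivariant obstruction theory \cite[Section I.5]{May}. In the first case the map is built one orbit of cells at a time. In the second the obstructions lie in the groups $H^{n+1}_\F(E;\ul\pi_n(J))$ with $n\ge k$, where $\ul\pi_n(J)(\G/H)=\pi_n(J^H)$, and these groups vanish.

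\section{The Equivariant Eilenberg--Ganea Theorem}\label{sec:EG}

In this section and the next, $G$ is finite and $\G=\pi\rtimes G$. We regard $\pi$ and $G$ as subgroups of $\G$, so that $G$ acts on $\pi$ by conjugation. Every member of $\FG$ has order at most $|G|$ and meets $\pi$ trivially. Hence $\pi$ acts freely on any model $E$ for $E_\FG(\G)$, and the projection $p\colon E\to B=E/\pi$ is a covering of CW complexes. It is equivariant when $\G$ acts on $B$ through $G$.

Let $S=\G/G$, and let $J_k$ be the simplicial join of $k+1$ copies $S_0,\dots,S_k$ of $S$. We write its points as $\sum t_is_i$, with $s_i\in S_i$ and barycentric coordinates $t_i$. This is a $k$-dimensional $\G$-CW complex with isotropy in $\FG$. For $H\in\FG$ the fixed set $J_k^H$ is a join of $k+1$ non-empty sets, so it is $(k-1)$-connected.

The following criterion is \cite[Corollary 3.4]{GMP}. We prove it directly, by the partition of unity method of Schwarz \cite{Schwarz}.

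\begin{prop}\label{prop:join}
We have $\cat_G(B)\le k$ if and only if there is a $\G$-map $E\to J_k$.
\end{prop}

\begin{proof}
Let $U_0,\dots,U_k$ be invariant open sets covering $B$, each with a $G$-deformation into an orbit. Lift the $i$th deformation to a homotopy $p^{-1}(U_i)\times[0,1]\to E$ starting at the inclusion. The lift is $\G$-equivariant by uniqueness of path lifting. It ends in the preimage of a $G$-orbit, which is a discrete $\G$-set with stabilisers in $\FG$ and so admits a $\G$-map to $S$. This gives locally constant $\G$-maps $f_i\colon p^{-1}(U_i)\to S_i$. Choose a partition of unity $t_0,\dots,t_k$ on $B$ with the closed support of $t_i$ inside $U_i$, and make it invariant by averaging over $G$. Then
\[
f(e)=\sum_i t_i(p(e))\,f_i(e)
\]
defines a $\G$-map $E\to J_k$. It is continuous because locally it is a continuous map to a single simplex.

Conversely, let $f\colon E\to J_k$ be a $\G$-map. By (E1) there is a $\G$-map $c\colon J_k\to E$, and $cf$ is $\G$-homotopic to the identity. The invariant open sets $V_i=\{t_i>0\}$ cover $J_k$, and $V_i$ deforms linearly and equivariantly onto $S_i$. So the inclusion of $f^{-1}(V_i)$ in $E$ is $\G$-homotopic to a map into the orbit $c(S_i)$. Dividing by $\pi$ gives $k+1$ invariant open sets which cover $B$, each with a $G$-deformation into an orbit.
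\end{proof}

\begin{proof}[Proof of Theorem \ref{EqEG}]
Suppose that $\cat_G(\pi)\le k$. By Proposition \ref{prop:join} and (E1), the identity of $E$ factors through $J_k$ up to $\G$-homotopy. The Bredon cohomology of $J_k$ vanishes above degree $k$, so that of $E$ does too, and $\cld_G(\pi)\le k$.

If $\gld_G(\pi)=k<\infty$, choose $E$ of dimension $k$. Then (E3) gives a $\G$-map $E\to J_k$, so $\cat_G(\pi)\le k$. The third inequality is (E2). Finally, if $\cld_G(\pi)=2$ then (E3) gives a $\G$-map $E\to J_2$, so $2=\cld_G(\pi)\le\cat_G(\pi)\le2$.
\end{proof}

\section{The Equivariant Stallings--Swan Theorem}\label{sec:SS}

We deduce Theorem \ref{EqSS} from Corollary \ref{cor:finite}. All actions on trees will preserve an orientation of the edges, as can be arranged by subdividing. We use three classical results.
\begin{enumerate}
\item[(T1)] A group of rational cohomological dimension at most one acts on a tree with finite stabilisers \cite[Theorem 1.1]{Dunwoody}.
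\item[(T2)] A finite group acting on a tree fixes a vertex \cite[Section I.4.3]{Serre}.
\item[(T3)] Let $\pi$ act freely on an oriented tree, and let $D$ be a subtree containing exactly one vertex of each orbit. Then $\pi$ is free on the set of those $\alpha\ne1$ for which some oriented edge starts in $D$ and ends in $\alpha D$ \cite[Section I.3.3, Theorem $4'$]{Serre}.
\end{enumerate}
To obtain a $G$-invariant basis, it is enough to make $D$ invariant under $G$. The next lemma does this. It is a relative of the criterion in \cite{KS}, and of the much more general retraction lemma of Dicks and Dunwoody \cite{DD}.

\begin{lem}\label{lem:basis}
If $\G=\pi\rtimes G$ acts on a tree $T$ with all vertex stabilisers in $\FG$, then $\pi$ is free on a basis permuted by $G$.
\end{lem}

\begin{proof}
The subgroup $\pi$ acts freely on $T$, and $G$ fixes a vertex $v_0$ by (T2). Hence every member of $\FG$ fixes a vertex of $\G v_0=\pi v_0$. By Zorn's lemma there is a subtree $D$ which is maximal among the $G$-invariant subtrees that contain $v_0$ and have at most one vertex in each $\pi$-orbit. Note that $\pi D$ is $\G$-invariant. Also
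\begin{equation}\label{eq:stab}
\G_u\le G\quad\text{for every vertex $u$ of $D$.}
\end{equation}
Indeed, if $\alpha gu=u$ with $\alpha\in\pi$ and $g\in G$, then $gu$ and $u$ are vertices of $D$ in the same $\pi$-orbit. So $gu=u$, and $\alpha=1$ by freeness.

Suppose that some vertex lies outside $\pi D$, and among these choose a vertex $w$ whose stabiliser $H$ has the largest order. Then $H$ fixes a vertex of $\pi v_0$, and so fixes the geodesic from that vertex to $w$. This geodesic contains an edge $e$ with one end $u$ in $\pi D$ and the other end $v$ outside $\pi D$. The choice of $w$ gives $\G_v=H$, so $\G_v\le\G_u$. After translating $e$ by an element of $\pi$ we may assume that $u\in D$, and then $\G_v\le G$ by \eqref{eq:stab}.

Now $D\cup Ge$ is a larger $G$-invariant subtree. Its new vertices form the orbit $Gv$, which misses $\pi D$. They also lie in distinct $\pi$-orbits: if $\alpha gv=hv$ with $\alpha\in\pi$ and $g,h\in G$, then $h^{-1}\alpha g\in\G_v\le G$, so $\alpha=1$. This contradicts the maximality of $D$.

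Thus $D$ meets every orbit of vertices, and (T3) gives a basis of $\pi$. An element $g\in G$ takes an oriented edge from $D$ to $\alpha D$ to one from $D$ to $g\alpha g^{-1}D$, so $G$ permutes this basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EqSS}]
If $\pi$ is trivial, then a point is a model for $E_\FG(\G)$ and all four conditions fail. So assume that $\pi\ne1$. By Lemma \ref{lem:restrict}(a) and Theorem \ref{EqEG},
\[
1\le\cld(\pi)\le\cld_G(\pi)\le\cat_G(\pi)\le\gld_G(\pi),
\]
which gives (1)$\implies$(2)$\implies$(3).

Assume (3). By Lemma \ref{lem:restrict}(b) and (T1), the group $\G$ acts on a tree with finite stabilisers. These lie in $\FG$ by Corollary \ref{cor:finite}, so Lemma \ref{lem:basis} gives (4).

Assume (4), and let $T$ be the Cayley tree of $\pi$ for a basis permuted by $G$. Left translation by $\pi$ and conjugation by $G$ define an orientation-preserving action of $\G$ on $T$, with vertex set isomorphic to $\G/G$. The fixed set of a subgroup is therefore a non-empty subtree if the subgroup is in $\FG$, and is empty otherwise. So $T$ is a model for $E_\FG(\G)$, and (1) follows.
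\end{proof}

\section{Proof of Theorem \ref{mainalg}}\label{sec:alg}

We first show that a finite set is large if its augmentation module is projective.

\begin{lem}\label{lem:count}
Let a finite group $W$ act with $r$ orbits on a finite set $\Omega$, where $|\Omega|\ge2$. Suppose that there are a finite free $W$-set $\Phi$ and $\Z W$-homomorphisms $s\colon I(\Omega)\to\Z[\Phi]$ and $\partial\colon\Z[\Phi]\to I(\Omega)$ with $\partial s=\id$. Then
\[
|\Omega|-1\ \ge\ \max\{1,r-1\}\cdot|W|.
\]
\end{lem}

\begin{proof}
The idempotent $s\partial$ has trace equal to its rank, which is $|\Omega|-1>0$. Its diagonal entries in the basis $\Phi$ are integers, and they are constant on $W$-orbits. So the trace is a multiple of $|W|$, and $|\Omega|-1\ge|W|$.

Next, suppose that $w\in W$ has order $d>1$ and fixes distinct points $x,y\in\Omega$. Then $w$ fixes $s(y-x)$. As $\langle w\rangle$ acts freely on $\Phi$, we can write $s(y-x)=(1+w+\dots+w^{d-1})c$ with $c\in\Z[\Phi]$. Hence
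\[
y-x=(1+w+\dots+w^{d-1})\,\partial c.
\]
The coefficient of $y$ is $1$ on the left and a multiple of $d$ on the right, which is absurd. So each $w\ne1$ fixes at most one point. The orbit-counting formula now gives
\[
r|W|=\sum_{w\in W}|\Omega^w|\le|\Omega|+|W|-1,
\]
that is, $|\Omega|-1\ge(r-1)|W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainalg}]
Suppose that $\cld_\F(\G)\le1$. Let $X$ be the disjoint union of the sets $\G/M$, where $M$ runs through representatives of the conjugacy classes of maximal members of $\F$. Take $Y$, $\partial$ and $s$ from Lemma \ref{lem:split}. Since $\G\notin\F$, we have $|X|\ge2$. So we can choose a subgroup $K$ which is maximal among those fixing at least two points of $X$. Then $K\in\F$. Put
\[
\Omega=X^K,\qquad N=N_\G(K),\qquad W=N/K,
\]
and let $r$ be the number of $W$-orbits in $\Omega$.

By the choice of $K$, every pair in $Y^K$ has stabiliser exactly $K$. In particular $W$ acts freely on $Y^K$, and Lemma \ref{lem:count} applies to the restrictions of $s$ and $\partial$, with $\Phi=Y^K$. Since $\max\{1,r-1\}\ge r/2$, it gives
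\begin{equation}\label{eq:local}
|\Omega|>|W|\qquad\text{and}\qquad |\Omega|-1\ge\tfrac12\, r|W|.
\end{equation}
We now estimate the size of the set $\G\Omega\subseteq X$ from both sides.

Let $\gamma$ run through representatives of $\G/N$. The sets $\gamma Y^K$ are pairwise disjoint, because the points of $\gamma Y^K$ have stabiliser $\gamma K\gamma^{-1}$. The injective map $s$ takes $\gamma I(\Omega)$ into $\Z[\gamma Y^K]$, so the sum of the subgroups $\gamma I(\Omega)$ of $I(\G\Omega)$ is direct. Comparing ranks and using \eqref{eq:local}, we obtain
\begin{equation}\label{eq:lower}
|\G\Omega|-1\ \ge\ |\G:N|\,(|\Omega|-1)\ \ge\ \tfrac12\, r\,|\G:K|.
\end{equation}

On the other hand, every point of $\Omega$ has stabiliser strictly larger than $K$. Otherwise $K$ would be a maximal member of $\F$. It would then fix points in just one orbit of $X$, a copy of $\G/K$, and we would have $|\Omega|=|(\G/K)^K|=|W|$, contrary to \eqref{eq:local}. So $\G\Omega$ is a union of at most $r$ orbits, each of size at most $\frac12|\G:K|$. Thus $|\G\Omega|\le\frac12\, r\,|\G:K|$, which contradicts \eqref{eq:lower}.
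\end{proof}

\begin{rem}
The ingredients of this count are classical. Lemma \ref{lem:count} is an elementary consequence of Swan's theorem that finitely generated projective $\Z W$-modules become free over $\Q W$ \cite{SwanInd}; we included a direct proof to avoid quoting it. Finite actions whose non-trivial elements have a single fixed point play a similar role in Forester and Rourke's treatment of a theorem of Serre \cite{FR}. The two uses of $Y^K$ are instances of the usual analysis of a projective $\OFG$-module at a maximal subgroup of its support \cite[Section 9]{Lueck}. The final comparison is modelled on the Euler characteristic of a finite tree of finite groups. That number is at most zero when there is at least one edge and each edge group is proper in both adjacent vertex groups.
\end{rem}

\begin{ex}
Let $\G=A_5$, with $\F$ the family of all proper subgroups. Then $X$ has orbits of sizes $5$, $6$ and $10$, and we may take $K$ of order $3$. Here $|\Omega|=3$, $|W|=2$ and $r=2$, so \eqref{eq:local} holds. The obstruction is \eqref{eq:lower}: the ten translates of $I(\Omega)$ have total rank $20$, while $I(\G\Omega)$ has rank $14$. In this case $\cld_\F(\G)=2$, as noted at the end of \cite{GMP}, so the bound in Theorem \ref{mainalg} cannot be raised.
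\end{ex}

\end{document}
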